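\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\charic}{\operatorname{char}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Alg}{{\mathfrak A}}

\newenvironment{ProofOf}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
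\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The Hessian in arbitrary degree]
{The Hessian of a genus one curve of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher showed that the covariants and the contravariants of a genus one curve
of degree $n\le5$ form free modules over the ring of invariants. We prove a
theorem of this kind for every $n\ge3$, in every characteristic not dividing
$6n$, with the curve represented by an alternating matrix of quadratic forms.
Both modules are free of rank $\lfloor(n^2-1)/4\rfloor$, and we find the
weights of their generators. The covariants tangent to the space of models
form a free module of rank $2$, generated by the identity and a cubic
covariant that generalises the Hessian. We also show that for $n\ge8$ freeness
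fails if covariants with values in arbitrary representations are allowed.
\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Fisher's paper \cite[Theorem 2.7]{hess} concerns genus one
models of degree $n=2,3,4,5$ in characteristic not dividing $6n$. It says that
the covariants are freely generated over the invariants by the identity and
the Hessian, of weights $0$ and $2$, and that the contravariants have a basis
of weights $4$ and $6$. For $n=5$, covariants with values in other
representations were later treated in \cite{enqI}, \cite{enqII}. All these
results are proved by restricting to the Hesse pencil. There is no such pencil
for $n\ge6$, since $X(n)$ then has positive genus.

In arbitrary degree, and characteristic $0$, Fisher \cite{jac} attached to a
genus one normal curve an alternating matrix of quadratic forms $\Omega$, and
wrote the invariants $c_4$ and $c_6$ as polynomials in its coefficients.
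Radi\v{c}evi\'c \cite{Rad} related $\Omega$ to the minimal free resolution of
the curve. In this paper we determine the covariants and contravariants of
$\Omega$ for all $n$. To our knowledge neither these modules, nor a Hessian,
had been described for any $n\ge6$.

The results are stated in Section~\ref{sec:back}. In Section~\ref{sec:heis} we
recall Belavin's elliptic $R$-matrix \cite{Bel}, in the form given by
Shibukawa and Ueno \cite{SU} and Felder and Pasquier \cite{FP}. It will serve
as a generating function for the covariants. In Section~\ref{sec:int} we show
that, once it is suitably normalised, its Taylor coefficients are polynomials
in $\Omega$ over $\Z[1/6n]$. The filtered algebra used there, and the idea of
recovering the $R$-matrix from its first few terms, come from work of
Polishchuk \cite{P1}, \cite{P2}. A related result is Khuri-Makdisi's theorem
\cite{KM} that Eisenstein series of weight one generate those of higher weight.

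In Section~\ref{sec:cusp} we evaluate these covariants on a cuspidal curve.
This one curve takes over the role of the Hesse pencil, and in
Section~\ref{sec:cov} we use it to show that all covariants have been found.
Section~\ref{sec:formulae} gives a formula for the Hessian, and explicit bases
when the characteristic is $0$ or greater than $n$. In Section~\ref{sec:other}
we construct a module of covariants that is not free.

\section{Background and overview}
\label{sec:back}

Let $n\ge3$ and let $K$ be a field of characteristic not dividing $6n$. Our
bases will be defined over the prime field, so we may assume that $K$ is
algebraically closed. We put $\Lambda=\Z[1/6n]$ and $R=\Lambda[g_2,g_3]$.

Let $V$ be the vector space with basis $e_k$ for $k\in\{0,2,3,\ldots,n\}$. The
group $\PGL_n$ acts by conjugation on $\EE=\End(V\otimes V)$. We view $S^2V$
and $\wedge^2V$ as the eigenspaces of the operator $\tau\in\EE$ that swaps the
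factors. Then $\EE$ is the direct sum of four {\em blocks}
\[ W=\Hom(\wedge^2V,S^2V),\quad W^*=\Hom(S^2V,\wedge^2V),\quad
\End(\wedge^2V),\quad\End(S^2V). \]
An element of $W$ is an $n\times n$ alternating matrix of quadratic forms.

Let $L\subset\C$ be a lattice, with Weierstrass functions $\sigma,\zeta,\wp$
and invariants $g_2,g_3$. The quasi-period map $\eta:L\to\C$ is extended
$\mathbb Q$-linearly. Let $\Theta_L$ be the space of entire functions $\theta$
for which $\theta/\sigma^n$ is elliptic. It has basis $\theta_k=\sigma^nf_k$
for $k\in\{0,2,\ldots,n\}$, where $f_{2i}=\wp^i$ and $f_{2i+3}=-\wp^i\wp'/2$.
We write elements of $\Theta_L\otimes\Theta_L$ as functions $\phi(x,y)$ and put
\begin{equation}
\label{omega}
(\Omega_L\phi)(x,y)=\tfrac12\big(\partial_x-\partial_y-n\zeta(x-y)\big)
\big(\phi(x,y)-\phi(y,x)\big).
\end{equation}

\begin{Lemma}
\label{weier}
The operator $\Omega_L$ preserves $\Theta_L\otimes\Theta_L$. On identifying
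$\theta_k$ with $e_k$ it becomes a matrix $\Omega(g_2,g_3)$ in the block $W$,
with entries in $R$. If $d_\lambda e_k=\lambda^ke_k$ then
\begin{equation}
\label{scale}
\lambda\,\Omega(g_2,g_3)=d_\lambda\cdot\Omega(\lambda^4g_2,\lambda^6g_3).
\end{equation}
\end{Lemma}
\begin{proof}
The function (\ref{omega}) is symmetric and has the same factors of automorphy
as $\phi$. It is entire because $\phi(x,y)-\phi(y,x)$ vanishes when $x-y\in L$.
If we divide all functions by $\sigma(x)^n\sigma(y)^n$, the differential
operator becomes
\[ \partial_x-\partial_y-\frac n2\,\frac{\wp'(x)+\wp'(y)}{\wp(x)-\wp(y)}. \]
The ring $R[\wp,\wp']$ is closed under differentiation and has $R$-basis
$f_0,f_2,f_3,\ldots$. Division by $\wp(x)-\wp(y)$ introduces no denominators,
since this polynomial is monic. Finally the operator raises weights by $1$, if
$f_k,g_2,g_3$ have weights $k,4,6$.
\end{proof}

\begin{Definition}
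The {\em Weierstrass models} are the $\Omega(g_2,g_3)\in W$ for
$g_2,g_3\in K$. The space of {\em genus one models} $X_n\subset W$ is the
Zariski closure of the union of their $\PGL_n$-orbits. A model is
{\em non-singular} if it is in the orbit of a Weierstrass model with
$g_2^3\ne27g_3^2$. The {\em cuspidal model} is $\Omega_0=\Omega(0,0)$.
\end{Definition}

The variety $X_n$ is irreducible, and by (\ref{scale}) it is a cone. In
characteristic $0$ a non-singular Weierstrass model is, up to scaling, the
matrix attached in \cite{jac} to the curve $E:y^2=4x^3-g_2x-g_3$ embedded by
$|n.0_E|$. It is also the Poisson bracket of Feigin and Odesskii \cite{FO}.
The space $X_3$ is the space of ternary cubics. For $n=4,5$ the matrix
$\Omega$ is a polynomial of degree $2$, respectively $5$, in the model used in
\cite{hess}; see \cite[Section~3]{jac}.

\begin{Definition}
For a rational representation $Y$ of $\PGL_n$, a {\em covariant for} $Y$ is an
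equivariant polynomial map $X_n\to Y$. We write $\Cov(Y)$ for the space of
these. When $Y=K,W,W^*$ we speak simply of {\em invariants}, {\em covariants}
and {\em contravariants}. One that is homogeneous of degree $d$ has
{\em weight} $d$, $d-1$, $d+1$ respectively.
\end{Definition}

We need the following description of the invariants. In characteristic $0$ it
follows from \cite{jac}, and a proof is included in Section~\ref{sec:int}.

\begin{Lemma}
\label{invs}
The ring of invariants is a polynomial ring $K[c_4,c_6]$, where $c_4$ and
$c_6$ take the values $12g_2$ and $216g_3$ at $\Omega(g_2,g_3)$.
\end{Lemma}

An {\em invariant vector field} is a covariant that is tangent to $X_n$. The
inclusion $U:X_n\to W$ is an example. By a $1$-form we mean a K\"ahler
differential modulo torsion. Covariants for $\EE$ are multiplied pointwise.

\begin{Theorem}
\label{main}
Let $n\ge3$, let $\charic K\nmid6n$, and put
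\[ I_n=\{(i,j)\in\Z^2:0\le i\le(n-3)/2,\ 0\le j\le n/2\}. \]
\begin{enumerate}
\item The $K[c_4,c_6]$-module of covariants is free of rank
$\lfloor(n^2-1)/4\rfloor$, with a basis of weights $2i+2j$ for $(i,j)\in I_n$.
\item The module of contravariants is free of the same rank, with a basis of
weights $4+2i+2j$ for $(i,j)\in I_n$.
\item The module of invariant vector fields is free of rank $2$, with basis
$U$ and a covariant $H$ of weight $2$. The module of invariant $1$-forms is
free with basis $dc_4$ and $dc_6$. We have $dc_4(H)=4c_6$ and
$dc_6(H)=6c_4^2$.
\item There is a quadratic covariant $A$ for $\EE$ with $H=\frac3n(AU-UA)$. If
$\charic K=0$ or $\charic K>n$, then as bases in (i) and (ii) we may take
$A^jUA^i$ and $A^iPA^j$, where $P$ is a contravariant of weight $4$.
\end{enumerate}
\end{Theorem}

We call $H$ the {\em Hessian}. For $n=3$, parts (i) and (ii) are Fisher's
theorem, and $H$ is a multiple of the classical Hessian. The models in
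\cite{hess} form a vector space, so that every covariant there is a vector
field and every contravariant is a $1$-form. Thus (iii) extends Fisher's
statement, with the same ranks and weights, to all degrees. Parts (i) and (ii)
give the further covariants needed to replace the Hesse pencil; see
Corollary~\ref{pencil}.

In view of \cite{enqII}, and of Kostant's theorem \cite{Kos} for the adjoint
representation, one might expect $\Cov(Y)$ to be free for every $Y$. This is
false.

\begin{Theorem}
\label{notfree}
Let $K=\C$ and $n\ge8$. If $Y=\wedge^{2n}(S^2V)^*\otimes(\det V)^4$ then
$\Cov(Y)$ is not a free $K[c_4,c_6]$-module.
\end{Theorem}

We do not know whether such examples exist for any $n\le7$.

\section{The Heisenberg group}
\label{sec:heis}

For $\alpha\in n^{-1}L$ we define $T_\alpha\in\GL(\Theta_L)$ by
$(T_\alpha\theta)(z)=e^{-n\eta(\alpha)z}\theta(z+\alpha)$. Up to scalars it
depends only on $\alpha$ modulo $L$, and
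\begin{equation}
\label{comm}
T_\beta^{-1}T_\alpha T_\beta=e^{n(\eta(\alpha)\beta-\eta(\beta)\alpha)}T_\alpha.
\end{equation}
Over $K$ we likewise write $T_\alpha\in\GL(V)$ for a matrix describing
translation by $\alpha\in E[n]$. This embeds $E[n]$ in $\PGL_n$, and the
commutators of the $T_\alpha$ give the Weil pairing. So the $T_\alpha$ are
eigenvectors for the $n^2$ distinct characters of $E[n]$. They form a basis of
$\End(V)$, and those with $\alpha\ne0$ form a basis of $\sln$.

\begin{Lemma}
\label{fixed}
A non-singular Weierstrass model is fixed by $E[n]$. The space $\EE^{E[n]}$
has dimension $n^2$, with basis the $T_\alpha\otimes T_\alpha^{-1}$.
\end{Lemma}
\begin{proof}
The operator $T_\alpha\otimes T_\alpha$ commutes with (\ref{omega}). This
proves the first statement in characteristic $0$. In characteristic $p$ we
lift $E$ to the Witt vectors. Since $p\nmid n$, the points $\alpha$ and
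matrices $T_\alpha$ also lift, and we reduce the identity mod $p$. The second
statement follows from the above description of $\End(V)$.
\end{proof}

Let $\Phi(z,v)=\sigma(z+v)/(\sigma(z)\sigma(v))$. It is symmetric, and satisfies
\[ \Phi(z+\omega,v)=e^{\eta(\omega)v}\Phi(z,v)\ \text{ for }\omega\in L,
\qquad\Phi(z,v)=v^{-1}+\zeta(z)+O(v). \]
Following \cite{FP} we put $z=x-y+(u-v)/n$ and define
\begin{equation}
\label{rdef}
(r(u,v)\phi)(x,y)=\Phi(z,v)\,\phi(y+\tfrac vn,x-\tfrac vn)
-\Phi(z,-u)\,\phi(x+\tfrac un,y-\tfrac un).
\end{equation}
Each term has the same factors of automorphy as $\phi$. The poles at $z=0$
cancel, and hence so do those at $z\in L$. Therefore $r(u,v)$ is an
endomorphism of $\Theta_L\otimes\Theta_L$. It is holomorphic in $(u,v)$ apart
from simple poles along $u\in L$ and $v\in L$. Expanding at the origin gives
\begin{equation}
\label{taylor}
r(u,v)=\frac1u+\frac\tau v+\sum_{i,j\ge0}\rho_{ij}u^iv^j,
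\qquad\rho_{00}=\frac2n\Omega_L.
\end{equation}

We define a linear isomorphism $\flat:\EE\to\End(\End V)$ by
$(B\otimes C)^\flat(J)=\tr(CJ)B$. It only rearranges the matrix entries, and
$\tau^\flat$ is the identity. The next lemma is a form of the identification
in \cite{FP} of (\ref{rdef}) with Belavin's matrix.

\begin{Lemma}
\label{eigen}
We have $r(nh,v)^\flat(T_\alpha)=e^{\eta(\alpha)v}\Phi(v,h-\alpha)T_\alpha$.
\end{Lemma}
\begin{proof}
Let $\omega\in L$ and $\beta=\omega/n$. Substituting in (\ref{rdef}) shows that
\[ r(nh,v+\omega)=e^{\eta(\omega)h}(T_\beta^{-1}\otimes1)\,r(nh,v)\,
(T_\beta\otimes1). \]
By this and (\ref{comm}), each side of the claimed identity is a function
$s(v)$ satisfying $s(v+\omega)=e^{\eta(\omega)h}T_\beta^{-1}s(v)T_\beta$. Each
has only simple poles on $L$, with residue $T_\alpha$ at $0$. So their
difference is entire. If $nh\notin L$, its co-ordinates in the basis
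$T_\gamma$ are sections of non-trivial line bundles of degree $0$ on $\C/L$,
and hence vanish.
\end{proof}

We define $\iota(v)\in\End(\End\Theta_L)$ by $\iota(v)(1)=1$ and
\[ \iota(v)(T_\alpha)=e^{\eta(\alpha)v}\Phi(v,-\alpha)T_\alpha
\quad\text{ for }\alpha\notin L. \]
Comparing eigenvalues gives
\begin{equation}
\label{factor}
r(nh,v)^\flat=\Phi(v,h)\,\iota(v+h)\,\iota(h)^{-1}.
\end{equation}
Letting $h\to0$ in Lemma~\ref{eigen} shows that
$\iota(v)=v^{-1}+\frac2n\Omega_L^\flat+O(v)$ on $\sln$.

Let $Z_\alpha=\eta(\alpha)-\zeta(\alpha)$. Expanding Lemma~\ref{eigen} in
powers of $h$ and $v$ gives the following eigenvalues on $T_\alpha$ for
$\alpha\notin L$. For $\alpha\in L$ all four are zero.
\begin{equation}
\label{eigs}
\begin{array}{c|c|c|c}
\rho_{00}^\flat&n\rho_{10}^\flat&2\rho_{01}^\flat&n\rho_{11}^\flat\\ \hline
Z_\alpha&-\wp(\alpha)&Z_\alpha^2-\wp(\alpha)&
\frac12\wp'(\alpha)-Z_\alpha\wp(\alpha)
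\end{array}
\end{equation}

\section{Integrality}
\label{sec:int}

Let $\KK$ be the ring of complex valued functions on the set of pairs
consisting of a lattice $L$ and a basis of $\Theta_L$. The operators above are
then matrices over $\KK$. Let $\OO\subset\KK$ be the $\Lambda$-algebra
generated by the entries of $\Omega_L$.

\begin{Proposition}
\label{integral}
The functions $g_2$ and $g_3$ belong to $\OO$. So do the entries of the
Laurent coefficients of $\iota(v)$ in the local parameter
$t(v)=\wp(v)^{-1/2}=v+O(v^5)$.
\end{Proposition}

We begin with some linear algebra.

\begin{Lemma}
\label{deriv}
Let $Q$ be a $\Lambda$-module and let
$\delta:\sln(\Lambda)\to\sln(\Lambda)\otimes Q$ be linear. Suppose that
\begin{enumerate}
\item $\sum(\delta(B_i)C_i+B_i\delta(C_i))$ is a scalar matrix whenever
$B_i,C_i\in\sln(\Lambda)$ and $\sum B_iC_i=0$,
\item $\sum[\delta(B_a),B^a]=0$, where $B_a$ and $B^a$ are dual bases for the
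trace form.
\end{enumerate}
Then there exists $\mu\in Q$ with $\delta(B)=\mu B$ for all $B$.
\end{Lemma}
\begin{proof}
Write $E_{ij}$ for the matrix units. If $i\ne j$, $j\ne k$ and $k\ne l$ then
$\delta(E_{ij})E_{kl}+E_{ij}\delta(E_{kl})$ is scalar. It is supported in one
row and one column, so it is zero, as $n\ge3$. Hence $\delta(E_{ij})$ is
supported in row $i$ and column $j$, and
$\delta(E_{kl})_{jl}=-\delta(E_{ij})_{ik}$ depends only on $j$ and $k$. Call
this element $\xi_{jk}$, and put $\xi_{jj}=0$. Subtracting $\ad\xi$ from
$\delta$ preserves (i), and achieves $\delta(E_{ij})=\lambda_{ij}E_{ij}$ for
all $i\ne j$.

Let $D$ be diagonal of trace $0$. If $D_{kk}=0$ then the relations
$DE_{kl}=E_{lk}D=0$ show that row and column $k$ of $\delta(D)$ vanish. Given
$k\ne l$, any $D$ is the sum of one with $D_{kk}=0$ and one with $D_{ll}=0$.
So $\delta(D)$ is always diagonal, with entries $\mu_kD_{kk}$ for some
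$\mu_k\in Q$. It has trace $0$, so the $\mu_k$ have a common value $\mu$.
Subtracting $\mu$ from $\delta$ again preserves (i), and achieves
$\delta(D)=0$. For $i,j,k$ distinct and $D_{ii}=1$, the relation
$E_{ij}E_{jk}=DE_{ik}$ now gives $\lambda_{ij}+\lambda_{jk}=\lambda_{ik}$. It
follows that $\lambda_{ij}=\nu_i-\nu_j$ for some $\nu_i\in Q$.

So the original map is $\mu+\ad\xi$ for a matrix $\xi$, which we may take to
have trace $0$. The sum in (ii) is then $2n\xi$, and hence $\xi=0$.
\end{proof}

\begin{ProofOf}{Proposition~\ref{integral}}
Let $\Alg$ be the algebra of meromorphic functions $s:\C\to\End(\Theta_L)$,
holomorphic outside $L$, with
$s(v+\omega)=T_{\omega/n}^{-1}s(v)T_{\omega/n}$ for $\omega\in L$. For
$B\in\sln$ it contains $s_B(v)=\iota(v)(B)$. The residue at $0$ of any
$s\in\Alg$ has trace $0$, because $\tr s$ is elliptic. If $s$ is entire then
it is constant, being $nL$-periodic, and so scalar.

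For $\mu\in\KK$, to be chosen later, put $t=(\wp+2\mu)^{-1/2}$ and write
\[ s_B=Bt^{-1}+\sum_{k\ge1}\iota_k(B)t^{k-1}. \]
Since $t^{-1}=v^{-1}+\mu v+O(v^3)$, the map $\iota_1=\frac2n\Omega_L^\flat$
has entries in $\OO$, and $\iota_2+\mu$ is independent of $\mu$. Each
$\iota_k$ is diagonal in the basis $T_\alpha$, whose dual basis is
$T_\alpha^{-1}/n$. It therefore satisfies condition (ii) of Lemma~\ref{deriv}.

Suppose $B_i,C_i\in\sln(\Lambda)$ and $\sum B_iC_i$ is a scalar $m$. Then
$\sum s_{B_i}s_{C_i}-mt^{-2}\in\Alg$ has at most a simple pole at $0$, with
residue $J=\sum(\iota_1(B_i)C_i+B_i\iota_1(C_i))\in\sln(\OO)$. So it differs
from $s_J$ by a scalar constant. Taking the coefficient of $t^{k-2}$ we find
that
\begin{equation}
\label{rec}
\sum_i\big(\iota_k(B_i)C_i+B_i\iota_k(C_i)\big)
+\sum_i\sum_{a=1}^{k-1}\iota_a(B_i)\iota_{k-a}(C_i)-\iota_{k-1}(J)
\end{equation}
is scalar for $k=2$ and zero for $k\ge3$.

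We apply Lemma~\ref{deriv} with $Q=\KK/\OO$. It shows that $\iota_2$ is a
scalar modulo $\OO$, so we may choose $\mu$ so that $\iota_2$ has entries in
$\OO$. Let $k\ge3$ and suppose that $\iota_1,\ldots,\iota_{k-1}$ have entries
in $\OO$. The lemma shows that $\iota_k$ is a scalar $\mu_k$ modulo $\OO$.
Taking a relation with $m=1$ in (\ref{rec}) gives $2\mu_k=0$ in $Q$. By
induction all the $\iota_k$ have entries in $\OO$.

The products of two elements of $\sln(\Lambda)$ span all matrices, and so do
the products of three. Hence the $\OO$-algebra generated by the $s_B$ contains
an element $s=t^{-3}+ct^{-1}+O(1)$ with $c$ scalar. The function
$y=-\wp'/2=t^{-3}+\cdots$ is odd in $t$. So $s-y$ has at most a simple pole,
with scalar residue, and is therefore constant. As $y$ has no constant term we
deduce that $y\in\OO((t))$. Comparing coefficients in
\[ 4y^2=4(t^{-2}-2\mu)^3-g_2(t^{-2}-2\mu)-g_3 \]
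shows in turn that $\mu$, $g_2$ and $g_3$ lie in $\OO$. In particular we may
take $\mu=0$.
\end{ProofOf}

Suppose that an operator on $\Theta_L\otimes\Theta_L$, defined without
reference to a basis, has entries in $\OO$. Then its matrix is $F(\Omega_L)$
for a polynomial map $F:W\to\EE$ over $\Lambda$. The identity
$F(g\cdot\Omega(g_2,g_3))=g\cdot F(\Omega(g_2,g_3))$ holds on a dense subset
of $\GL_n(\C)\times\C^2$, and therefore holds over $\Lambda$. So $F$ defines a
covariant over $K$.

\begin{ProofOf}{Lemma~\ref{invs}}
The same reasoning shows that $g_2$ and $g_3$ extend to invariants. An
invariant is determined by its restriction to the Weierstrass models, which is
a polynomial in $g_2$ and $g_3$.
\end{ProofOf}

\begin{Corollary}
\label{supply}
Let $t_1=t(h)$ and $t_2=t(v)$. The coefficients of
\[ G=(t_1+t_2)\,\Phi(v,h)^{-1}\,r(nh,v), \]
as a power series in $t_1$ and $t_2$, are covariants for $\EE$ defined over
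$\Lambda$.
\end{Corollary}
\begin{proof}
Since $2$ is invertible, $t$ is a parameter over $R$ for the formal group of
$E$ (see \cite[Chapter IV]{Sil}). It is an odd function, so $t(v+h)$ is
$t_1+t_2$ times a unit in $R[[t_1,t_2]]$. Now use (\ref{factor}) and
Proposition~\ref{integral}, noting that on $\sln$ the power series
$t(h)\iota(h)$ has constant term $1$.
\end{proof}

We have $G=t_1t_2\,r(nt_1,t_2)$ modulo terms of degree at least $5$. So
$\rho_{ij}$ is a covariant over $\Lambda$ whenever $i+j\le2$. Rescaling $L$
shows that it has degree $i+j+1$.

\begin{Definition}
We put $A=2n^2\rho_{10}$, $H=6n^2\rho_{11}$ and
$P=\frac34n^3\rho_{20}(1+\tau)$.
\end{Definition}

\section{The cuspidal model}
\label{sec:cusp}

If we replace $L$ by $\lambda L$ and let $\lambda\to\infty$ then
$g_2,g_3\to0$, while $\sigma(z)\to z$, $t(z)\to z$ and $\theta_k\to z^{n-k}$.
So to evaluate covariants at $\Omega_0$ we identify
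\[ V=\langle1,z,\ldots,z^{n-2},z^n\rangle. \]
The value of $G$ at $\Omega_0$ is $t_1t_2\,r_0(nt_1,t_2)$, where $r_0$ is given
by (\ref{rdef}) with $\Phi(z,v)=1/z+1/v$. (Degenerations of this kind are
studied in \cite{EH}.) In the variables $s=x+y$ and $w=x-y$ the operator $r_0$
affects only $w$. With $a=2u/n$ and $b=2v/n$ it is
\begin{equation}
\label{r0}
\frac12r_0\phi=\frac{\phi(w+a)}{na}+\frac{\phi(b-w)}{nb}
-\frac{\phi(w+a)-\phi(b-w)}{(w+a)-(b-w)}.
\end{equation}
This formula has coefficients in $\Lambda$, so it remains valid over $K$.

The spaces $S^2V$ and $\wedge^2V$ consist of the even and odd functions of $w$
in $V\otimes V\subset K[s,w]$. The monomial $x^iy^j$ involves $w^{i+j}$. So
$w^k$ occurs in some element of $V\otimes V$ for each $k$ in
\[ \Sigma=\{0,1,\ldots,2n-2\}\cup\{2n\}. \]
It follows that if a $K[s]$-linear operator $w^k\mapsto\gamma_kw^{k-d}$
vanishes on $V\otimes V$, then $\gamma_k=0$ for all $k\in\Sigma$.

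Let $N\subset\EE$ be the space of values at $\Omega_0$ of the covariants for
$\EE$. By (\ref{scale}), the value of a covariant of degree $d$ lowers the
degree of polynomials by $d$. So $N$ is graded by $d$. It is also the direct
sum of its intersections with the four blocks. We put
\[ h_m(q)=\sum_{(i,j)\in I_m}q^{2i+2j}. \]
Then $h_m(1)=\lfloor(m^2-1)/4\rfloor$. For $1\le e<m$ the coefficient of
$q^{2e-2}$ is $\min(e,m-e)$, except that it is $e-1$ when $m=2e$.

\begin{Proposition}
\label{count}
The Hilbert series of the parts of $N$ in $W$, $W^*$, $\End(\wedge^2V)$ and
$\End(S^2V)$ are, coefficient by coefficient, at least
\begin{equation}
\label{series}
qh_n(q),\qquad q^3h_n(q),\qquad1+q^2h_{n-1}(q),\qquad1+q^2h_{n+1}(q).
\end{equation}
\end{Proposition}
\begin{proof}
The constant terms come from $1\pm\tau$. Fix $d\ge1$. We say that the operator
$w^{m+d}\mapsto\gamma_{m+d}w^m$ has {\em symbol}
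$\sum_{m\ge0}\gamma_{m+d}T^m$. Let $\psi_i=(1-T)^{-i}(1+T)^{i-d-1}$ for
$0\le i\le d+1$. For $i+j=d-1$ the coefficient of $a^ib^j$ in (\ref{r0})
defines an element of $N$, by Corollary~\ref{supply}. By the binomial theorem
its symbol is
\[ \tfrac1n\delta_{j0}\psi_{d+1}+\tfrac1n\delta_{i0}\psi_0-\psi_{i+1}. \]
These symbols span the space
\[ S=\Big\{\sum\kappa_i\psi_i:
\kappa_1+n\kappa_0=\kappa_d+n\kappa_{d+1}=0\Big\}. \]
The $\psi_i$ are a basis for the functions $f(T)/(1-T^2)^{d+1}$ with $f$ a
polynomial of degree at most $d+1$. If $f=T^m$ then substituting
$X=(1+T)/(1-T)$ gives
\[ \sum\kappa_iX^i=2^{-d-1}(X-1)^m(X+1)^{d+1-m}, \]
and so $\kappa_1+n\kappa_0=(-1)^m2^{-d-1}(n+d+1-2m)$. Changing the sign of $T$
swaps the two equations for $S$. Therefore an even or odd polynomial
$f=\sum\nu_mT^m$ gives an element of $S$ if and only if
\begin{equation}
\label{hyper}
\sum(n+d+1-2m)\nu_m=0.
\end{equation}

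Fix the parity of $f$, and suppose that $f$ then has $e+1$ coefficients. Let
$\ell$ be the number of $m\ge0$ of this parity with $m+d\in\Sigma$. These are
the first $\ell$ such integers. The possibilities with $e,\ell\ge1$ are as
follows.
\[ \begin{array}{c|cccc}
\text{block}&W&W^*&\End(\wedge^2V)&\End(S^2V)\\ \hline
f&\text{even}&\text{odd}&\text{odd}&\text{even}\\
d&2e-1&2e+1&2e&2e\\
\ell&n-e&n-e&n-1-e&n+1-e
\end{array} \]
If the operator defined by $f$ vanishes on $V\otimes V$, then the first $\ell$
coefficients (of the given parity) of its symbol vanish, and hence so do those
of $f$. So the relevant part of $N$ has dimension at least the rank of the
projection of the space (\ref{hyper}) onto the first $\ell$ coefficients. This
rank is at least $e$ if $\ell>e$, and at least $e-1$ if $\ell=e$. If $\ell<e$
then two consecutive coefficients are forgotten. Their multipliers in
(\ref{hyper}) differ by $4$, so one is non-zero in $K$, and the rank is $\ell$.
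\end{proof}

We also record the images of $w^k$ under four particular elements of $N$. They
are read off from (\ref{r0}).
\begin{equation}
\label{values}
\begin{array}{c|cc}
&k\text{ odd}&k\text{ even}\\ \hline
U(\Omega_0)&(2k-n)w^{k-1}&0\\
A(\Omega_0)&4(k-1)(k-n)w^{k-2}&4k(k-n-1)w^{k-2}\\
H(\Omega_0)&-24(k-1)w^{k-3}&0\\
P(\Omega_0)&0&k(k-2)(2k-3n-2)w^{k-3}
\end{array}
\end{equation}

\section{The covariants and contravariants}
\label{sec:cov}

\begin{Lemma}
\label{crit}
Let $F_1,\ldots,F_m\in\Cov(Y)$ be homogeneous, with linearly independent
values at $\Omega_0$. Then their values are independent at every Weierstrass
model. If the value of $F\in\Cov(Y)$ lies in their span at a general
Weierstrass model, then $F$ is a $K[c_4,c_6]$-linear combination of
$F_1,\ldots,F_m$.
\end{Lemma}
\begin{proof}
The set of $(g_2,g_3)$ where the values are dependent is closed, is stable
under the scaling in (\ref{scale}), and does not contain the origin. So it is
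empty. By Cramer's rule the coefficients expressing $F$ in terms of the $F_i$
are regular on the whole plane, and so are polynomials in $g_2$ and $g_3$. We
conclude by Lemma~\ref{invs}, since a covariant is determined by its values on
the Weierstrass models.
\end{proof}

The following theorem includes parts (i) and (ii) of Theorem~\ref{main}.

\begin{Theorem}
\label{blocks}
For $Y=W$, $W^*$, $\End(\wedge^2V)$ and $\End(S^2V)$ the module $\Cov(Y)$ is
free, and the degrees of a basis are enumerated by (\ref{series}). This basis
takes independent values at $\Omega_0$, and at a non-singular Weierstrass
model its values are a basis of $Y^{E[n]}$.
\end{Theorem}
\begin{proof}
At $q=1$ the series (\ref{series}) add up to
\[ 2+2\left\lfloor\frac{n^2-1}4\right\rfloor
+\left\lfloor\frac{n^2-2n}4\right\rfloor
+\left\lfloor\frac{n^2+2n}4\right\rfloor=n^2. \]
So Proposition~\ref{count} supplies $n^2$ homogeneous covariants, in the
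required blocks and degrees, whose values at $\Omega_0$ are independent. At a
non-singular Weierstrass model every covariant for $\EE$ takes its value in
$\EE^{E[n]}$, which has dimension $n^2$ by Lemma~\ref{fixed}. Now apply
Lemma~\ref{crit}.
\end{proof}

We deduce an analogue in all degrees of \cite[Theorem 8.2]{hess}, where the
curves with a given Heisenberg group are found in the pencil spanned by a
model and its Hessian.

\begin{Corollary}
\label{pencil}
The stabiliser in $\PGL_n$ of a non-singular model $\Omega$ is its group of
$n$-torsion translations. Another non-singular model has the same stabiliser
if and only if it is a linear combination of the values at $\Omega$ of the
basis in Theorem~\ref{main}(i).
\end{Corollary}
\begin{proof}
We may assume that $\Omega$ is a Weierstrass model. If $g$ fixes $\Omega$ then
by Theorem~\ref{blocks} it fixes each $T_\alpha\otimes T_\alpha^{-1}$. So
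$gT_\alpha g^{-1}=\chi(\alpha)T_\alpha$ for a character $\chi$ of $E[n]$.
Since the Weil pairing is non-degenerate, $g$ is a multiple of some $T_\beta$.
The rest follows since the values of the basis span $W^{E[n]}$.
\end{proof}

\begin{ProofOf}{Theorem~\ref{main}(iii)}
Let $\Omega$ be a general Weierstrass model. It is a smooth point of $X_n$. If
$\xi\in\sln$ annihilates $\Omega$, then by Theorem~\ref{blocks} it annihilates
each $T_\alpha\otimes T_\alpha^{-1}$. So $\xi-T_\alpha\xi T_\alpha^{-1}$ is a
scalar of trace $0$ for every $\alpha$, and hence $\xi=0$. The invariants
$g_2$ and $g_3$ are co-ordinates on the Weierstrass family. So the vectors
\begin{equation}
\label{tangent}
\xi\cdot\Omega\ \ (\xi\text{ in a basis of }\sln),\qquad
\partial\Omega/\partial g_2,\qquad\partial\Omega/\partial g_3
\end{equation}
are independent. As $\dim X_n\le n^2+1$, they are a basis of $T_\Omega X_n$,
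and $(dc_4,dc_6)$ gives an exact sequence of $E[n]$-modules
\[ 0\to\sln\to T_\Omega X_n\to K^2\to0. \]
The group $E[n]$ has order prime to the characteristic and $\sln^{E[n]}=0$. So
the fixed part of $T_\Omega X_n$ has dimension $2$, and the fixed part of its
dual has basis $dc_4$, $dc_6$. Thus an invariant $1$-form is a combination of
$dc_4$ and $dc_6$ with invariant rational functions as coefficients. Pulling
back to the Weierstrass family shows that these coefficients are polynomials.

Next we show that $H$ is tangent to $X_n$, first over $\C$. Let
$\omega_1,\omega_2$ be a basis of $L$ and let
$\DD=\sum\eta(\omega_i)\,\partial/\partial\omega_i$. Frobenius and
Stickelberger \cite{FS} showed that
\[ \DD\zeta=\zeta\wp+\tfrac12\wp'-\tfrac1{12}g_2z,\quad
\DD\eta(\omega_i)=-\tfrac1{12}g_2\omega_i,\quad
\DD g_2=-6g_3,\quad\DD g_3=-\tfrac13g_2^2. \]
If $\alpha$ is a fixed rational combination of $\omega_1$ and $\omega_2$ then
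$\DD\alpha=\eta(\alpha)$, and so
$\DD Z_\alpha=Z_\alpha\wp(\alpha)-\frac12\wp'(\alpha)$. As the lattice varies
we choose bases of $\Theta_L$ in which $T_{\omega_1/n}$ and $T_{\omega_2/n}$
are multiples of a fixed diagonal matrix and a fixed cyclic permutation
matrix. By (\ref{eigs}) the matrix $\Omega_L\in X_n$ is then a holomorphic
function of $(\omega_1,\omega_2)$, and
\[ H(\Omega_L)=-12\,\DD\Omega_L. \]
So $H$ is tangent to $X_n$, with $dc_4(H)=4c_6$ and $dc_6(H)=6c_4^2$.

The linear dependence of $H(\Omega)$ and the vectors (\ref{tangent}) is
expressed by the vanishing of certain minors in $R$. It therefore holds over
$K$. Since the vectors (\ref{tangent}) are independent over $K$, the covariant
$H$ is tangent there too. The formulae for $dc_4(H)$ and $dc_6(H)$ specialise
in the same way.

By (\ref{values}), with $k=1,3$, the values of $U$ and $H$ at $\Omega_0$ are
non-zero. They have different degrees and so are independent. Any invariant
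vector field takes its value at $\Omega$ in the $2$-dimensional space
$(T_\Omega X_n)^{E[n]}$. Lemma~\ref{crit} completes the proof.
\end{ProofOf}

\section{Formulae}
\label{sec:formulae}

By Theorem~\ref{blocks}, a homogeneous covariant for $\EE$ of degree at most
$3$ is determined by its value at $\Omega_0$. So (\ref{values}) and (\ref{r0})
give
\begin{equation}
\label{lax}
H=\tfrac3n(AU-UA)\qquad\text{ and }\qquad\rho_{01}=\tau\rho_{10}=\rho_{10}\tau.
\end{equation}
Write $\Omega(e_i\otimes e_j)=\sum\Omega^{kl}_{ij}e_k\otimes e_l$. We define
$M\in\EE$ by $M^\flat=(\Omega^\flat)^2$, that is,
\[ M^{kl}_{ij}=\sum_{r,s}\Omega^{ks}_{ir}\,\Omega^{rl}_{sj}. \]
Its block in $\End(S^2V)$ is, up to scaling, the matrix $M$ used in \cite{jac}
to define $c_4$. By (\ref{eigs}) we have $4M/n^2=2\rho_{01}-n\rho_{10}$, and so
$8M=(2\tau-n)A$. Provided $n^2\ne4$ in $K$, this determines $A$, and the
Hessian is
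\[ H(\Omega)=\frac{24}n\left(\frac{\Omega M}{n+2}-\frac{M\Omega}{n-2}\right). \]

\begin{ProofOf}{Theorem~\ref{main}(iv)}
The first statement is in (\ref{lax}). By (\ref{values}) the proposed bases
lie in the correct blocks, and they have the correct number of elements. So by
Lemma~\ref{crit} it suffices to show, for each $d$, that those with $i+j=d$
have independent values at $\Omega_0$. Put $I=\{i:(i,d-i)\in I_n\}$ and
\[ p_i(X)=(2X-4i+n)\prod_{0\le k\le d,\ k\ne i}(X-2k). \]
Writing $(l)_d=l(l-1)\cdots(l-d+1)$, we find from (\ref{values}) that
\begin{align*}
A^jUA^i\,w^{2l+1}&=8^d\,(l)_d\,p_i(2l+1-n)\,w^{2l-2d},\\
A^iPA^j\,w^{2l}&=-4(-8)^d\,(l)_{d+2}\,p_i(2d+n+1-2l)\,w^{2l-2d-3}.
\end{align*}
We take $d\le l\le n-2$ in the first formula and $d+2\le l\le n$ in the second.
Then the exponents on the left are in $\Sigma$, and the falling factorials are
non-zero in $K$. In both cases the argument of $p_i$ runs over
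\[ \Xi=\{2d+1-n,\ 2d+3-n,\ \ldots,\ n-3\}. \]
We must show that the $p_i$ for $i\in I$ are independent as functions on $\Xi$.

If $n$ is odd then $\Xi$ contains $2i$ for each $i\in I$. The matrix
$(p_i(2i'))_{i,i'\in I}$ is diagonal with non-zero diagonal entries.

If $n$ is even then $\Xi$ contains $2i+1$ for each $i\in I$. At these points
each factor of $\prod_{k=0}^d(X-2k)$ is an odd integer of absolute value less
than $n$. So a relation with coefficients $\gamma_i$ implies that
$f(X)=\sum\gamma_i(2+n/(X-2i))$ vanishes at them. Then
\[ f(X)=\gamma\prod_{i\in I}\frac{X-2i-1}{X-2i},
\qquad\text{ where }\gamma=2\sum\gamma_i. \]
Comparing coefficients of $1/X$ at infinity gives $(n/2+|I|)\gamma=0$. Since
$|I|<n/2$ we have $\gamma=0$. Hence $f=0$, and all the $\gamma_i$ vanish.
\end{ProofOf}

\section{Other representations}
\label{sec:other}

In this section $K=\C$ and we prove Theorem~\ref{notfree}. Let
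$\TT\subset\PGL_n$ be the diagonal torus. Let $\Gamma\cong(\Z/n\Z)^2$ be
generated by $c=\operatorname{diag}(e^{2\pi ik/n})_{k\in\Z/n\Z}$ and the
cyclic shift. Each of the groups $E[n]$ is conjugate to $\Gamma$.

We use two theorems of Luna on a reductive group $\mathcal G$ acting on an
affine variety. First, if a point is fixed by a reductive subgroup of finite
index in its normaliser, then its orbit is closed \cite{L2}. Second, an orbit
closure retracts equivariantly onto its closed orbit $\mathcal G/S$, and so
has the form $\mathcal G\times^SZ$ with $Z$ the fibre \cite{L1}. We also recall
that an equivariant map from a closed invariant subvariety to a representation
extends equivariantly to the whole variety.

\begin{Lemma}
\label{enough}
Let $Y$ be any representation of $\PGL_n$. At a Weierstrass model
$\Omega\ne\Omega_0$ the values of the covariants for $Y$ span a space of
dimension at least $\dim Y^\Gamma$.
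\end{Lemma}
\begin{proof}
If $\Omega$ is non-singular then by Corollary~\ref{pencil} its stabiliser is
$E[n]$, which has finite normaliser. So the orbit is closed, and every element
of $Y^{E[n]}$ is a value.

Otherwise, after rescaling, $\Omega$ is the limit of $\Omega_L$ in which
$\sigma(z)$ becomes $2\sinh(z/2)e^{-z^2/24}$. We remove the factor
$e^{-nz^2/24-nz/2}$ from $\Theta_L$ and put $X=-e^z$. This gives the basis
$x_0=1+X^n$ and $x_i=X^i$ for $0<i<n$, whose subscripts we read mod $n$. The
differential operator in (\ref{omega}) becomes
$X_1\partial_{X_1}-X_2\partial_{X_2}-\frac n2(X_1+X_2)/(X_1-X_2)$. For
$0\le j<i\le n$ it sends $X_1^iX_2^j-X_1^jX_2^i$ to
\[ (i-j-\tfrac n2)(X_1^iX_2^j+X_1^jX_2^i)-n\sum_{j<k<i}X_1^kX_2^{i+j-k}. \]
Let $\TT$ act on $x_k$ with weight $\epsilon_k$, and put
$\beta_k=2\epsilon_k-\epsilon_{k-1}-\epsilon_{k+1}$. We see that
$\Omega=\Omega_\infty+\Omega'$, where
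\[ \Omega_\infty(x_i\otimes x_j-x_j\otimes x_i)
=(i-j-\tfrac n2)(x_i\otimes x_j+x_j\otimes x_i)\quad\text{ for }0<i-j<n, \]
and each weight of $\Omega'$ is a non-empty sum of the independent characters
$\beta_1,\ldots,\beta_{n-1}$, with repetitions allowed. In particular
$\Omega_\infty$ is in the closure of $\TT\Omega$. Let $\lambda_k$ be the
linear function on $W$ giving the coefficient of $x_k\otimes x_k$ in the image
of $x_{k+1}\otimes x_{k-1}$. Then $\lambda_k(\Omega)=0$ if and only if $k=0$.

Since $\TT$ fixes $\Omega_\infty$, the orbit of $\Omega_\infty$ is closed, and
so its stabiliser $S$ is reductive. The only permutations fixing
$\Omega_\infty$ are the cyclic shifts. None of these is a transposition, so
$S$ has no roots, and $S=\TT\rtimes\Z/n\Z$.

Let $Z'$ be the closure of $S\Omega$. It is connected, contains
$\Omega_\infty$, and is fixed pointwise by
$\langle c\rangle=\bigcap\ker\beta_k$. No root is trivial on $c$, so the base
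point of $\PGL_n/S$ is an isolated fixed point of $c$. Hence Luna's retraction
maps $Z'$ to $\Omega_\infty$. It follows that every $S$-equivariant map
$Z'\to Y$ extends to the fibre, then to the orbit closure of $\Omega$, and
then to $X_n$.

Such a map is determined by its value at $\Omega$, so it remains to show that
$\dim(\C[Z']\otimes Y)^S\ge\dim Y^\Gamma$. The ring $\C[Z']$ contains
$\C[\lambda_0,\ldots,\lambda_{n-1}]/(\prod\lambda_k)$. As an $S$-module this is
isomorphic to
$\C[\lambda_0,\ldots,\lambda_{n-1}]/(\prod\lambda_k-1)=\C[S/\Gamma]$, since the
same monomials form a basis of each. We conclude by Frobenius reciprocity.
\end{proof}

\begin{ProofOf}{Theorem~\ref{notfree}}
The multiplication map $m:S^2V\to\mathcal L(2n.0_E)$ is surjective. In the
bases $f_k$ its matrix has entries in $\C[g_2,g_3]$. Its maximal minors define
a polynomial map $\psi:\C^2\to Y$. Since
\[ 4(2+3+\cdots+n)-(2+3+\cdots+2n)=n-3, \]
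we have
$\lambda^{n-3}\psi(g_2,g_3)=d_\lambda\cdot\psi(\lambda^4g_2,\lambda^6g_3)$. If
$E$ is smooth then $E[n]$ preserves $\ker m$, and so acts on $\psi(g_2,g_3)$
by a character. This character is invariant under the monodromy group
$\SL_2(\Z/n\Z)$, and is therefore trivial.

Suppose that $\Cov(Y)$ is free. By Lemmas~\ref{fixed} and~\ref{enough} it has
rank $\dim Y^\Gamma$, and a basis takes independent values whenever
$(g_2,g_3)\ne(0,0)$. So $\psi$ is a combination of the basis, with
coefficients that are regular away from the origin and hence are polynomials.
Therefore $\psi$ extends to a covariant $F$, homogeneous of degree $n-3$.

We now work at $\Omega_0$, with $V$ as in Section~\ref{sec:cusp}. Let
$V'\subset V$ be a general subspace of dimension $5$. Then $m$ is injective on
$S^2V'$, since this holds for
\[ V'=z^{n-8}\langle1,\ z,\ z^2+z^5,\ z^6,\ z^8\rangle. \]
It is surjective on $V'\cdot V$, since this holds when $V'$ contains $1$,
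$z^{n-2}$ and $z^n$. Write $V=V'\oplus V''$, and let $g_t$ act as $t$ on $V'$
and as $1$ on $V''$. The weights of $g_t$ on $W$ are at least $-2$, so
$t^2g_t\cdot\Omega_0$ has a limit in $X_n$ as $t\to0$. Applying $F$ shows that
$t^{2n-6}g_t\cdot\psi(0,0)$ has a limit.

On the other hand, the image of $m$ has a basis coming from the $15$ monomials
in $S^2V'$ and $2n-15$ monomials in $V'\cdot V''$. The corresponding minor is
a non-zero co-ordinate of $\psi(0,0)$, of weight
\[ 4\cdot5-2\cdot15-(2n-15)=5-2n. \]
Since $(2n-6)+(5-2n)<0$ this is a contradiction.
\end{ProofOf}

\end{document}
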